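\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\eu}{\mathrm e}

\begin{document}
\title{The Optimal Bit Error Rate of Collaborative Filtering with Unknown Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest bit error rate (BER) of a single recommendation for an $n\times n$ block constant rating matrix observed through noise and erasures. The $r$ user clusters and $r$ item clusters are unknown, and both their number and their size grow polynomially in $n$. Barman and Dabeer studied this problem for sampling probability $c/n^\alpha$, and their positive results require $\alpha<1/2$. We treat all erasure rates and find a sharp threshold: an explicit divergence $\I$ has to exceed $2n\log r$. Below the threshold, the BER of every recommender is at least $1/2-o(1)$. Above it, the optimal BER is that of an oracle who knows the clusters, and we give its exact asymptotic value. For clusters of size $n^\beta$, the threshold lies at $\alpha=\min\{1,1/2+\beta\}$. The same threshold separates no recovery from almost exact recovery of the clusters, and a constant multiple of it suffices for exact recovery. The recommender that attains these limits uses exhaustive search.
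\end{abstract}

\section{Introduction}
A collaborative filter uses the ratings of many users to suggest an item to one of them. It only has to find one item that this user likes, so it may succeed with far fewer ratings than are needed to complete the rating matrix. We ask exactly how many ratings it needs, and how reliable its suggestion can be, when users and items fall into hidden clusters. This section reviews what is known and outlines our answer.

\subsection{Prior Work and Our Goals}
We use the model of Aditya, Dabeer and Dey \cite{ADD}. There are $r$ row clusters and $r$ column clusters of size $k=n/r$, and each block of the matrix carries an independent random bit. An entry is flipped with probability $p$ and observed with probability $q$.

Barman and Dabeer \cite{BD} analyzed the BER of the Popularity Amongst Friends ($\mathtt{PAF}$) algorithm for $q=c/n^\alpha$. They found two regimes with $\alpha<1/2$, one with vanishing BER and one with BER strictly between $0$ and $1/2$. For $\alpha>1/2$ they showed that $\mathtt{PAF}$ fails. Their Theorem 4 concerns the optimal recommender: it gives a lower bound from an oracle who knows the clusters, and an upper bound for $\alpha<1/2$.

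Later work has concentrated on recovering the clusters or the matrix. Xu et al.\ \cite{Xu} proved that exact clustering is impossible when $nk^2q^2$ is small. They proved it possible when $p=0$ and $nkq^2\ge C\log n$, which leaves a gap of a factor $k\log n$, and they gave efficient algorithms under stronger conditions. Zhu et al.\ \cite{Zhu} studied a variant in which some users rate many more items than others. The minimax rate of Gao et al.\ \cite{Gao} shows that most entries can be estimated once $k^2q$ and $nq/\log r$ are both large, but it gives no guarantee when most blocks are empty. For a fully observed Gaussian analogue, Even, Giraud and Verzelen \cite{EGV} recover the clusters under a separation condition. If their squared separation is read as $nq$, this condition agrees with our clustering threshold up to logarithmic factors. For the stochastic block model with many communities, Chin et al.\ \cite{CMSW} locate the information-theoretic threshold up to a constant factor.

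Our goal is the optimal BER at every erasure rate, with the exact constant in the threshold. A converse for clustering is not enough for this, because the recommender may choose the most favorable of $n$ items. One must show that not even one unrated item can be predicted.

Several of our tools are borrowed. The conditional second moment method and its use for all-or-nothing transitions come from \cite{Banks,RXZ,NZ}. Lemma \ref{lem:info} is an erasure version of the I-MMSE relation \cite{GSV}. Section \ref{sec:few} uses replicas and cavities as in \cite{Tal}, together with the spectral argument behind two-source extractors \cite{CG}.

\subsection{Organization and Summary of Results}
Section \ref{sec:main} gives the model and the results. For $k\sim n^\beta$ with $0<\beta<1$ and $q=c/n^\alpha$, the optimal BER has the three phases of Fig.~\ref{fig:phase}.
\begin{itemize}
\item If $\alpha<1$ and $\alpha\le2\beta$, it tends to $0$ (Phase I).
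\item If $2\beta<\alpha<1/2+\beta$, it tends to an explicit constant, which lies in $(0,1/2)$ when $p>0$ (Phase II).
\item If $\alpha\ge\min\{1,1/2+\beta\}$, it tends to $1/2$ (Phase III).
\end{itemize}
Theorem \ref{thm:rec} locates the boundary of Phase III to within a factor $1+o(1)$ in the number of ratings. Theorem \ref{thm:clu} does the same for clustering. Section \ref{sec:pair} develops the estimates common to both theorems. Theorem \ref{thm:clu} is proved in Section \ref{sec:clu}, and Theorem \ref{thm:rec} in Sections \ref{sec:ach} and \ref{sec:conv}. Section \ref{sec:con} concludes, and the Appendix contains the proofs of several lemmas.

\begin{figure}
\centering
\begin{tikzpicture}[x=6cm,y=4cm]
\fill[gray!35] (0,0)--(1,.5)--(1,1)--(0,1)--cycle;
\fill[red!30] (0,0)--(.5,0)--(1,.5)--cycle;
\fill[green!25] (.5,0)--(1.45,0)--(1.45,1)--(1,1)--(1,.5)--cycle;
\draw[->] (0,0)--(1.52,0) node[right]{$\alpha$};
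\draw[->] (0,0)--(0,1.08) node[above]{$\beta$};
\draw[very thick] (.5,0)--(1,.5)--(1,1);
\draw (0,0)--(1,.5);
\draw[dashed] (.5,0)--(.5,1);
\node[below] at (.5,0) {$1/2$}; \node[below] at (1,0) {$1$};
\node[left] at (0,.5) {$1/2$}; \node[left] at (0,1) {$1$};
\node at (.25,.65) {I: BER $=0$};
\node at (.4,.09) {II};
\node at (1.15,.2) {III: BER $=1/2$};
\end{tikzpicture}
\caption{The limiting optimal BER for $k\sim n^\beta$ and $q=c/n^\alpha$. The positive results of \cite{BD} lie to the left of the dashed line.}
\label{fig:phase}
\end{figure}

\section{Analysis of the Optimal Recommender}\label{sec:main}
\noindent{\bf Notation:} Logarithms are natural, and $[n]=\{1,\dots,n\}$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The letter $e$ denotes an entry $(i,j)$. For a set $\Omega$ of entries, $Y_\Omega$ is the restriction of $Y$ to $\Omega$, and $Y_{\setminus e}$ is $Y$ without the entry $e$. The symbol $C$ stands for constants that do not depend on $n$, and $\asymp$ means equality up to such constants. Inequalities are asserted for large $n$, and w.h.p.\ means with probability $1-o(1)$.

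\subsection{The Data Model}
Let $n=rk$. A \emph{clustering} is a pair $\pi=(\sigma,\tau)$ of maps $[n]\to[r]$, each taking every value $k$ times. Let $\chi$ be an $r\times r$ matrix of independent uniform signs, and put $X_{ij}=\chi_{\sigma(i)\tau(j)}$. To obtain $Y$, each entry of $X$ is independently flipped with probability $p$ and then replaced by $0$ (erased) with probability $1-q$. This is the model of \cite{ADD,BD} with a renamed alphabet.

We take $\pi$ uniformly random. This is equivalent to the worst case, since a recommender can randomly permute the columns and the rows other than row 1. A recommender knows the parameters and outputs an item $\hat\jmath$ with $Y_{1\hat\jmath}=0$. Its BER is $\Pr[X_{1\hat\jmath}=-1]$, and $P_e^*$ is the minimum BER.

Throughout, $p\in[0,1/2)$ and $b\in(0,1/2]$ are fixed, and
\[
n^b\le k\le n^{1-b},\qquad \limsup q<1.
\]
We write
\[
\theta=1-2p,\qquad d=nq,\qquad \mu=k^2q,\qquad \nu=\min\{\mu,1\}.
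\]
Thus a user has $d$ ratings and a block has $\mu$ ratings on average.

Let $P_\pi$ be the law of $Y$ given $\pi$. Let $Q$ be the law with the same erasure probability but independent uniform signs. The quantity that governs our results is the Kullback--Leibler divergence
\[
\I=\I(q):=D(P_\pi\|Q)=r^2\,\E\log\frac{(1+\theta)^{u_+}(1-\theta)^{u_-}+(1-\theta)^{u_+}(1+\theta)^{u_-}}2,
\]
where $u_+$ and $u_-$ count the unflipped and the flipped observations in one block.

\subsection{Main Results and Discussion}
\subsubsection{The Threshold for Recommendation}
Put $\rho_0=1/2$ and, for $s\ge1$,
\[
\rho_s=\frac{p^s}{p^s+(1-p)^s},\qquad \Lambda_s=\frac{r\mu^s}{s!}\cdot\frac{p^s+(1-p)^s}{2}.
\]

\begin{theorem}[\bf Optimal BER]\label{thm:rec}
Fix $\delta\in(0,1)$.

a) If $\I\le(2-\delta)n\log r$, then $P_e^*\to1/2$.

b) If $\I\ge(2+\delta)n\log r$, then
\begin{equation}\label{eq:series}
P_e^*=\sum_{s\ge1}(\rho_{s-1}-\rho_s)\exp(-\Lambda_s)+o(1),
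\end{equation}
and the minimum BER of a recommender that is told $\pi$ has the same expression.
\end{theorem}

To first order, $2n\log r$ is the entropy of $\pi$. So the data become useful exactly when the evidence for the true clustering outweighs the number of clusterings. An oracle then looks among the blocks of user 1 for the largest excess of positive ratings. When $\mu$ is small, $\Lambda_s$ is asymptotically the expected number of such blocks having $s$ ratings, all positive, and $\rho_s$ is the probability that such a block is misleading.

Let
\[
\phi(u)=\tfrac12\big[(1+u)\log(1+u)+(1-u)\log(1-u)\big],
\]
so that $\phi(1-2p)$ is the capacity of the binary symmetric channel. By Lemma \ref{lem:info} below, the critical sampling probability satisfies
\[
nk^2q^2\sim\frac{4\log r}{\phi(\theta^2)}\quad\text{if }k^2\ll\frac n{\log n},
\qquad\qquad
nq\sim\frac{2\log r}{\phi(\theta)}\quad\text{if }k^2\gg\frac n{\log n}.
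\]

\subsubsection{Polynomial Erasure Rates}
Lemma \ref{lem:info} also gives $\I\asymp n\min\{nq,nk^2q^2\}$. Substituting in Theorem \ref{thm:rec} yields the following.

\begin{corollary}[\bf The three phases]\label{cor:phase}
Let $k\sim n^\beta$ with $0<\beta<1$, and let $q=c/n^\alpha$ with $c,\alpha>0$.
\begin{itemize}
\item If $\alpha<1$ and $\alpha\le2\beta$, then $P_e^*\to0$.
\item If $2\beta<\alpha<1/2+\beta$, put $t=(1-\beta)/(\alpha-2\beta)$. If $t$ is not an integer, then $P_e^*\to\rho_{\lfloor t\rfloor}$. If $t$ is an integer, then
\[
P_e^*\to\rho_t+(\rho_{t-1}-\rho_t)\exp\Big(-\frac{c^t(p^t+(1-p)^t)}{2\,t!}\Big).
\]
\item If $\alpha\ge\min\{1,1/2+\beta\}$, then $P_e^*\to1/2$.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem 4 of \cite{BD} has $1/(\alpha-2\beta)$ in place of $t$. Its lower bound is valid, but its upper bound needs this correction when $\beta>0$, because the best block is chosen from $r$ candidates rather than $n$. For example, if $\beta=0.1$ and $\alpha=0.44$, the limit is $\rho_3$ and not $\rho_4$.
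\end{remark}

\subsubsection{The Threshold for Clustering}
For clusterings $\pi,\pi'$, call the sets $\sigma^{-1}(u)\cap\sigma'^{-1}(u')$ the \emph{row cells}, and let $M_{uu'}$ be their sizes. Define the column cells and their sizes $N_{vv'}$ in the same way. The overlaps
\[
\ov(\sigma,\sigma')=\frac{\|M\|_F^2}{nk},\qquad \ov(\tau,\tau')=\frac{\|N\|_F^2}{nk}
\]
lie in $[0,1]$, and equal $1$ exactly when the partitions agree.

\begin{theorem}[\bf All or nothing]\label{thm:clu}
Fix $\delta\in(0,1)$.

a) If $\I\le(2-\delta)n\log r$, then for every estimator of $\pi$, both overlaps with the truth tend to $0$ in probability.

b) If $\I\ge(2+\delta)n\log r$, then for some estimator both overlaps tend to $1$ in probability.

c) There is $C_0=C_0(p,b)$ such that, if $\I\ge C_0n\log r$, both partitions can be recovered exactly w.h.p.
\end{theorem}

Thus exact clustering becomes possible at $\min\{nq,nk^2q^2\}\asymp\log n$ for every $p<1/2$. This closes the gap in \cite{Xu} up to a constant factor.

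\section{Comparing Two Clusterings}\label{sec:pair}
\subsection{The Size of the Divergence}
The function $\phi$ is even and convex, and $u^2/2\le\phi(u)\le u^2$ on $[-1,1]$.

\begin{lemma}[Growth of the divergence]\label{lem:info}
Let $X$ have any distribution on sign matrices, and let $\mathcal D(q)$ be the divergence of the law of $Y$ from $Q$. Then
\begin{equation}\label{eq:der}
\mathcal D'(q)=\sum_e\E\,\phi\big(\theta\,\E[X_e\mid Y_{\setminus e}]\big),
\end{equation}
and this is nondecreasing in $q$. Moreover,
\[
\tfrac1{12}\phi(\theta^2)n^2q\nu\le\I(q)\le n^2q\nu,\qquad q\I'(q)\le C\,\I(q).
\]
If $\mu\to0$, then $\I\sim n^2q\mu\,\phi(\theta^2)/2$. If $\mu\to\infty$, then $\I\sim n^2q\,\phi(\theta)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:info}.
\end{IEEEproof}

Fix $C_*\ge3$, and call $q$ \emph{critical} if $n\log r\le\I(q)\le C_*n\log r$. In the rest of this section $q$ is critical. Then $d\nu\asymp\log n$, so $d\le C\log n+C\sqrt{n\log n}/k$. Consequently
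\begin{equation}\label{eq:sizes}
d^2\le n^{1-b},\qquad r\nu=\min\{r,kd\}\ge n^b,\qquad n\nu/d=\min\{n/d,k^2\}\ge n^b.
\end{equation}
Fix also $\eta\in(0,1)$, to be chosen in each application, and put $a=b\eta^2/(7C_*)$.

\subsection{Typical Data}
The likelihood ratios with respect to $Q$, given $X$, given $\pi$, and overall, are
\[
L(X)=\prod_e(1+\theta Y_eX_e),\qquad L_\pi=\E_\chi L(X),\qquad Z=\E_\pi L_\pi.
\]
We let the ratings arrive in time. Each entry $e$ has an independent exponential time $t_e$ of rate $\kappa=-\log(1-q)\in[q,2q]$, and is observed if $t_e\le1$. The times of the observed entries can be simulated from $Y$, so we include them in the data.

Let $G^\pi(t)$ be the posterior mean of $\chi$, assuming $\pi$, given the ratings that arrive before time $t$. (An entry of $G^\pi(t)$ is set to $0$ if the ratings in its block have likelihood zero.) Put $g^\pi_{ij}(t)=G^\pi_{\sigma(i)\tau(j)}(t)$. The chain rule gives
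\[
L_\pi=\prod_{e:\,t_e\le1}\big(1+\theta Y_eg_e^\pi(t_e)\big).
\]
We use the exponential supermartingale of a marked point process \cite[Ch.~VIII]{Bre}. For bounded predictable $f_e(t,y)\ge0$, it states that
\begin{equation}\label{eq:mart}
\E_Q\Big[\eu^{-\Gamma}\prod_{e:\,t_e\le1}f_e(t_e,Y_e)\Big]\le1,
\qquad
\Gamma=\kappa\sum_e\int_0^{\min\{t_e,1\}}\Big(\frac{f_e(t,1)+f_e(t,-1)}2-1\Big)dt.
\end{equation}

Let $\T_\pi$ be the event that the data satisfy the following conditions.
\begin{itemize}
\item[(T1)] Every row and every column has at most $n^ad$ observations.
\item[(T2)] $\int_0^1\|G^\pi(t)\|^2dt\le n^ar\nu$.
\item[(T3)] For all $S,T\subseteq[n]$,
\[
\prod_{e\in S\times T:\,t_e\le1}\big(1+\theta Y_eg^\pi_e(t_e)\big)\le\exp\Big(\frac{|S||T|}{n^2}\I+\eta(|S|+|T|)\log r+n^{1-a}\Big).
\]
\item[(T4)] $\int_0^1\sum_v(G^\pi_{uv}-G^\pi_{u'v})^2dt\ge c_0r\nu$ for all $u\ne u'$, and likewise for the columns of $G^\pi$. Here $c_0=\phi(\theta^2)/24$.
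\end{itemize}

\begin{lemma}[The truth is typical]\label{lem:typ}
We have $P_\pi(\T_\pi^c)\le\exp(-n^{a/2})$. Also $\log L_\pi\ge\I-\eta n\log r$ w.h.p.\ under $P_\pi$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:typ}.
\end{IEEEproof}

\subsection{Bounds for a Pair of Clusterings}
Given $\pi,\pi'$, call a cell \emph{large} if its size is at least $n^{-6a}k$. From now on, $S$ is the union of the large row cells and $T$ is the union of the large column cells.

\begin{lemma}[Large cells are rare]\label{lem:count}
For fixed $\pi$ and uniform $\pi'$, we have $\Pr[|S|=s,\,|T|=t]\le r^{-(1-\eta)(s+t)}$.
\end{lemma}
\begin{IEEEproof}
If $\sigma'$ is uniform, it takes prescribed values at $s$ given rows with probability at most
\begin{equation}\label{eq:presc}
\frac{k^s}{n(n-1)\cdots(n-s+1)}\le\Big(\frac{\eu}{r}\Big)^s.
\end{equation}
If $|S|=s$, there are at most $sn^{6a}/k$ large cells. Their indices $(u,u')$ can be listed in at most $(r^2+1)^{sn^{6a}/k}\le\eu^s$ ways. Given the list, at most $sn^{6a}$ pairs $(i,u')$ have $(\sigma(i),u')$ listed. The restriction of $\sigma'$ to $S$ consists of $s$ of these pairs, and so has at most $(\eu n^{6a})^s$ possibilities. Hence $\Pr[|S|=s]\le(\eu^3n^{6a}/r)^s\le r^{-(1-\eta)s}$. The columns are independent of the rows and obey the same bound.
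\end{IEEEproof}

\begin{lemma}[Correlation of likelihoods]\label{lem:pair}
For all $\pi,\pi'$,
\begin{equation}\label{eq:W}
W(\pi,\pi'):=\E_Q[L_\pi L_{\pi'};\T_\pi\cap\T_{\pi'}]\le\exp\Big(\frac{|S||T|}{n^2}\I+\eta(|S|+|T|)\log r+2n^{1-a}\Big).
\end{equation}
Moreover, with $c_1=c_0\theta^2/128$,
\begin{equation}\label{eq:bhat}
P_\pi(\T_\pi,\ L_{\pi'}\ge L_\pi)\le\exp\big(-c_1\I\,[1-\min\{\ov(\sigma,\sigma'),\ov(\tau,\tau')\}]\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $g=g^\pi$ and $g'=g^{\pi'}$. For any $r\times r$ matrices $G,G',M,N$,
\begin{equation}\label{eq:trace}
\Big|\sum_{u,u',v,v'}M_{uu'}N_{vv'}G_{uv}G'_{u'v'}\Big|\le\|M\|_F\|GNG'^{\top}\|_F\le\|G\|\|G'\|\|M\|_F\|N\|_F.
\end{equation}
Apply \eqref{eq:mart} with $f_e=1+\theta yg_e$ on $S\times T$ and $f_e=(1+\theta yg_e)(1+\theta yg'_e)$ elsewhere. Extending each integral to $[0,1]$ changes it by at most $1$, and only for observed entries. So (T1) gives
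\[
\Gamma\le\kappa\theta^2\int_0^1\sum_{e\notin S\times T}g_eg_e'\,dt+\kappa n^{1+a}d.
\]
Split the complement of $S\times T$ into $S^c\times[n]$ and $S\times T^c$. On each part the sum has the form \eqref{eq:trace}, with $M$ and $N$ restricted to the relevant cells. One of these two matrices involves only cells that are not large, and has squared Frobenius norm at most $n^{1-6a}k$. The other has squared Frobenius norm at most $nk$. By (T2) and \eqref{eq:sizes},
\[
\Gamma\le2n^{-2a}\kappa n^2\nu+2n^ad^2\le n^{1-a}\qquad\text{on }\T_\pi\cap\T_{\pi'}.
\]
The factors of $L_{\pi'}$ missing from $\prod f_e$ are bounded by (T3) for $\pi'$. This proves \eqref{eq:W}.

The left side of \eqref{eq:bhat} is at most $\E_Q[\sqrt{L_\pi L_{\pi'}};\T_\pi]$. Use \eqref{eq:mart} with $f_e=\sqrt{(1+\theta yg_e)(1+\theta yg'_e)}$. Since $(\sqrt x-\sqrt{x'})^2\ge(x-x')^2/8$ on $[0,2]$,
\[
-\Gamma\ge\frac{\kappa\theta^2}{16}\sum_{e\text{ erased}}\int_0^1(g_e-g'_e)^2dt.
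\]
Consider rows $i,i'$ with $\sigma'(i)=\sigma'(i')$ and $\sigma(i)\ne\sigma(i')$. As $g'_{ij}=g'_{i'j}$,
\[
(g_{ij}-g'_{ij})^2+(g_{i'j}-g'_{i'j})^2\ge\tfrac12(g_{ij}-g_{i'j})^2.
\]
Integrate, and sum over the columns erased in both rows. By (T1), (T4) and \eqref{eq:sizes}, the result is at least $\frac12(c_0n\nu-8n^ad)\ge c_0n\nu/4$. There are $nk(1-\ov(\sigma,\sigma'))$ such ordered pairs, and a row lies in at most $2k$ of them. Hence
\[
-\Gamma\ge c_1\kappa n^2\nu\,(1-\ov(\sigma,\sigma'))\ge c_1\I\,(1-\ov(\sigma,\sigma')).
\]
The same argument applies to the columns.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:clu}}\label{sec:clu}
Ratings can be discarded at random, so it suffices to prove each part when its hypothesis holds with equality. Then $q$ is critical.

\subsection{Below the Threshold}
Take $\eta=\delta/8$. Call $\pi,\pi'$ \emph{separated} if $|S|+|T|<n^{1-a/2}$. In that case
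\begin{equation}\label{eq:sep}
\|M\|_F^2,\ \|N\|_F^2\le2n^{1-a/2}k.
\end{equation}

\begin{lemma}[Posterior samples are separated]\label{lem:sep}
Let $\I=(2-\delta)n\log r$. For independent uniform $\pi,\pi'$,
\begin{equation}\label{eq:nonsep}
\E[W(\pi,\pi');\ \text{not separated}]\le\exp(-n^{1-a/2}).
\end{equation}
If instead $\pi$ is the true clustering and $\pi'$ is drawn from the posterior given the data, then they are separated with probability at least $1-\exp(-n^{a/3})$.
\end{lemma}
\begin{IEEEproof}
We have $|S||T|\I/n^2\le(1-\delta/2)(|S|+|T|)\log r$. By Lemma \ref{lem:count} and \eqref{eq:W}, the pairs with given values of $|S|$ and $|T|$ contribute at most $r^{-\delta(|S|+|T|)/4}\exp(2n^{1-a})$. Summing over these values gives \eqref{eq:nonsep}.

In the second setting, the triple consisting of $\pi$, $\pi'$ and the data has density $L_\pi L_{\pi'}/Z$ with respect to independent uniform clusterings and $Q$. The event $Z<\exp(-n^{1-a})$ has probability at most $\exp(-n^{1-a})$. Each of $\T_\pi$ and $\T_{\pi'}$ fails with probability at most $\exp(-n^{a/2})$, because $\pi'$ has the same joint law with the data as $\pi$. Outside these events, \eqref{eq:nonsep} bounds the probability of not being separated by $\exp(n^{1-a}-n^{1-a/2})$.
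\end{IEEEproof}

The overlap of two partitions is the inner product of their co-membership matrices, normalized to unit length. So, by the Cauchy--Schwarz inequality, every estimator satisfies $\E\ov(\hat\sigma,\sigma)\le(\E\ov(\sigma',\sigma))^{1/2}$, where $\sigma'$ is a posterior sample. This tends to $0$ by \eqref{eq:sep}. The same holds for the columns, which proves part a).

\subsection{Above the Threshold}
Let $\hat\pi$ maximize $L_{\pi'}$ among the $\pi'$ for which $\T_{\pi'}$ holds, with ties broken at random. By Lemma \ref{lem:typ}, w.h.p.\ the true $\pi$ is a candidate, and
\[
L_{\hat\pi}\ge L_\pi\ge\exp(\I-\eta n\log r).
\]
Let $\I=(2+\delta)n\log r$, and consider the $\pi'$ with $|S|=xn$ and $|T|=yn$. There are at most $r^{2n-(1-\eta)(x+y)n}$ of them. By \eqref{eq:W} and Markov's inequality, the probability that $\T_\pi$ holds and one of them is a candidate with $L_{\pi'}\ge\exp(\I-\eta n\log r)$ is at most $r^{nE}$, where
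\[
E=(2-x-y)-(2+\delta)(1-xy)+5\eta+o(1)\le-\frac\delta2(2-x-y)+5\eta+o(1).
\]
Here we used $2(1-xy)\ge2-x-y$. So w.h.p.\ $\hat\pi$ has $2-x-y\le12\eta/\delta$.

At most $(n+1)^2r^{14\eta n/\delta}$ clusterings satisfy this last condition. A union bound with \eqref{eq:bhat} shows that w.h.p.\ both overlaps of $\hat\pi$ are at least $1-8\eta/(c_1\delta)$. Letting $\eta\to0$ slowly proves part b).

For part c), take $C_*=C_0=\max\{3,12/(c_1b)\}$. If the partitions of $\pi'$ differ from those of $\pi$, then some number $t\ge1$ of rows and columns lie in cells of size at most $k/2$. One of the overlaps is then at most $1-t/(4n)$. The partitions are determined by these $t$ rows and columns, together with a representative of the new cluster of each, so there are at most $(2n)^{2t}$ possibilities. By \eqref{eq:bhat}, the probability of error is at most $o(1)+\sum_{t\ge1}(2n)^{2t}n^{-3t}=o(1)$.

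\section{Proof of Theorem \ref{thm:rec}: Above the Threshold}\label{sec:ach}
We may pass to a subsequence along which $r\mu^s$ converges in $[0,\infty]$ for every $s$. There are two cases.
\begin{itemize}
\item \emph{Case 1:} All the limits are infinite. Then the series in \eqref{eq:series} tends to $0$.
\item \emph{Case 2:} There is a smallest $s$ with a finite limit. Then $\mu\to0$ and $r\mu^{s+1}\to0$. Also $s\ge3$, because $r\mu^2=kd\mu\ge k\I/n\to\infty$. With $\Lambda=\lim\Lambda_s$, the series tends to
\begin{equation}\label{eq:lim}
\rho_s+(\rho_{s-1}-\rho_s)\eu^{-\Lambda}.
\end{equation}
\end{itemize}
Let $A$ be the cluster of user 1, and let $B_1,\dots,B_r$ be the column clusters.

\subsection{The Oracle Bound}
Only Case 2 needs a lower bound. W.h.p.\ no block $A\times B_v$ has more than $s$ observations. Call such a block \emph{special} if it has exactly $s$ observations, all positive. The blocks are independent, so a special block exists with probability $1-\eu^{-\Lambda}+o(1)$.

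Given $\pi$ and $Y$, a block with an excess of $z\ge1$ positive ratings has value $-1$ with probability $\rho_z$. For $z\le0$ this probability is at least $1/2$. The excess is $s$ in a special block and at most $s-1$ in the others. Hence \eqref{eq:lim} is an asymptotic lower bound on the BER, even if $\pi$ is known.

\subsection{Clustering with Held-Out Ratings}
Since $q\I'(q)\le C\I(q)$, there are a constant $\zeta>0$ and a value $q_0\le(1-\zeta)q$ with $\I(q_0)=(2+\delta/2)n\log r$. Note that $q_0\to0$. In a \emph{trial}, each observation is independently held out with probability $\zeta$, used for training with probability $q_0/q$, and otherwise discarded. We apply the estimator of Theorem \ref{thm:clu}b) to the training data.

Let $\hat A$ be the estimated cluster of user 1. The estimator treats all rows alike, so $\E|A\cap\hat A|=(1-o(1))k$. The column overlap tends to $1$, so the estimated column clusters $\hat B_v$ can be numbered so that $\sum_v|B_v\cap\hat B_v|=(1-o(1))n$ w.h.p.

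Let $K_v$ be the set of entries of $(A\cap\hat A)\times(B_v\cap\hat B_v)$ that are not training observations. As $q_0\to0$, w.h.p.
\[
\sum_v(k^2-|K_v|)=o(rk^2).
\]
Thus all but $o(r)$ indices $v$ are \emph{good}, meaning that $|K_v|\ge(1-o(1))k^2$ with a uniform $o(1)$.

Condition on $\pi$, $\chi$, the training data and the estimate. Each entry that is not a training observation is then, independently, a held-out observation with probability $q_1=\zeta q/(1-q_0)\asymp q$.

To \emph{recommend from $v$} means to choose uniformly an item of $\hat B_v$ that is erased in row 1 of $Y$. W.h.p.\ every $B_v$ has at least $k/C$ such items. So for good $v$, the chosen item lies in $B_v$ with probability $1-o(1)$.

\subsection{Choosing the Item}
Suppose $r\mu^t\to\infty$ for a fixed $t\ge1$. \emph{Rule $t$} runs a trial and thins the held-out observations to the rate $q_2=\min\{q_1,k^{-2}\}$. It calls $v$ a \emph{hit} if $\hat A\times\hat B_v$ retains exactly $t$ observations, all positive, and it recommends from a uniformly random hit.

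Put $\mu_2=k^2q_2\le1$, so that $r\mu_2^t\to\infty$. Under our conditioning the hits are independent, and each $v$ is a hit with probability at most $\mu_2^t$. If $v$ is good and the block $A\times B_v$ has value $z$, this probability is
\[
\eu^{-\mu_2}\frac{\mu_2^t}{t!}\Big[\Big(\frac{1+\theta z}2\Big)^t+o(1)\Big].
\]
W.h.p.\ each value of $z$ occurs for $(1/2+o(1))r$ indices. By Chebyshev's inequality, w.h.p.\ a fraction $1-\rho_t+o(1)$ of the hits are good and have $z=1$. So the error probability of Rule $t$, conditioned on everything except its final random choices, tends to $\rho_t$ in probability. In Case 1, $t$ can be arbitrarily large, and $P_e^*\to0$ follows.

In Case 2, run $R$ independent trials without thinning, and define hits with $t=s$. If some trial has a hit, recommend from it. Otherwise use Rule $s-1$.

In one trial, count the sets of $s$ held-out observations that lie in a common block $A\times B_v$ or $\hat A\times\hat B_v$, but not in $K_v$ for a good $v$. Their conditional expected number is at most
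\[
2\sum_v(k^2-|K_v|)k^{2s-2}q_1^s+o(r)k^{2s}q_1^s=o(r\mu^s)=o(1).
\]
So w.h.p.\ every hit is good, and the hits are exactly the special blocks whose observations are all held out. The probability that no trial has a hit is therefore at most $\eu^{-\Lambda}+(1-\zeta^s)^R+o(1)$.

Given $\pi$, $Y$ and the recommender's randomness, an item from a special block is wrong with probability $\rho_s$. Hence the BER is at most
\[
\rho_s+(\rho_{s-1}-\rho_s)\big(\eu^{-\Lambda}+(1-\zeta^s)^R\big)+o(1).
\]
Letting $R\to\infty$ gives \eqref{eq:lim} and proves part b).

\section{Proof of Theorem \ref{thm:rec}: Below the Threshold}\label{sec:conv}
For $q<q'$ we have $P_e^*(q')\le P_e^*(q)+q'$. To see this, thin the data to rate $q$ and apply the best recommender for that rate. Its item was observed before thinning with probability at most $q'$. Since critical rates tend to $0$, we may therefore assume that $\I=(2-\delta)n\log r$.

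The BER of a recommender is $\frac12-\frac12\E X_{1\hat\jmath}$. So it suffices to show that the posterior mean of the recommended entry tends to $0$ in probability. We treat $d\ge\log^3n$ and $d<\log^3n$ separately.

\subsection{Many Ratings per User}
Suppose $d\ge\log^3n$. Then $\nu=\mu\to0$ and $d\mu\asymp\log n$. Let $\mathcal D(q)=\E\log Z$ be the divergence of the law of $Y$ from $Q$.

\begin{lemma}[The data are close to noise]\label{lem:kl}
If $\I(q)=(2-\delta)n\log r$ and $d\ge\log^3n$, then $\mathcal D(q)\le C\log^2n$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:kl}.
\end{IEEEproof}

Choose $q'>q$ with $\I(q')=(2-\delta/2)n\log r$. Lemma \ref{lem:info} gives
\[
\tfrac\delta2n\log r\le(q'-q)\I'(q')\le C(q'-q)\I(q')/q',
\]
so $q'-q\ge q/C$. Apply Lemma \ref{lem:kl} at $q'$, with $\delta/2$ in place of $\delta$. By \eqref{eq:der}, convexity of $\mathcal D$, and symmetry among the rows,
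\[
\frac{\theta^2n}2\sum_j\E\big(\E[X_{1j}\mid Y_{\setminus(1,j)}]\big)^2\le\mathcal D'(q)\le\frac{\mathcal D(q')}{q'-q}\le\frac{C\log^2n}q.
\]
The sum over $j$ is thus at most $C\log^2n/d\to0$. When $(1,j)$ is erased, the inner expectation equals $\E[X_{1j}\mid Y]$. So the posterior means of all erased entries in row 1 tend to $0$ together.

\subsection{Few Ratings per User}\label{sec:few}
Suppose $d<\log^3n$. A bound on the sum of squares is no longer available, so we control each entry by a high moment and take a union bound. The starting point is a refinement of Lemma \ref{lem:sep}.

\begin{lemma}[No row or column is predictable]\label{lem:rows}
Let $X'$ be drawn from the posterior of $X$ given $Y$. With probability at least $1-\exp(-n^{a/10})$, we have $\sum_jX_{ij}X'_{ij}\le n^{1-a/8}$ for all $i$, and $\sum_iX_{ij}X'_{ij}\le n^{1-a/8}$ for all $j$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:rows}.
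\end{IEEEproof}

Put $m=\lceil n^{a/20}\rceil$ and $\xi=m^{-1/20}$. For a set $\Omega$ of entries, let $Z_\Omega$ be the likelihood ratio of $Y_\Omega$ with respect to $Q$.

\begin{lemma}[One entry is unbiased]\label{lem:cav}
Let $I$ be a set of rows and $J$ a set of columns, each of size $m$ or $m+1$. Let $e\in I\times J$, $\Omega=I^c\times J^c$, and $F\subseteq(I\times J^c)\cup(I^c\times J)$. Then
\[
\Pr\Big[\,\big|\E[X_e\mid Y_{\Omega\cup F}]\big|>\xi,\ \ Z_{\Omega\cup F}\ge\xi^2Z_\Omega\Big]\le n^{-3}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:cav}. The idea is that, given $Y_\Omega$, the rows in $I$ and the columns in $J$ can be permuted independently. Each posterior sample then contributes a factor $\|X_{I\times J}\|/\sqrt{|I||J|}$, which is polynomially small.
\end{IEEEproof}

The next lemma shows that the condition on $Z_{\Omega\cup F}$ is harmless. Fix sets $I_0\ni1$ and $J_0$ of size $m$, and let $\Omega_0=I_0^c\times J_0^c$.

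\begin{lemma}[No column is surprising]\label{lem:low}
If $\Omega,F\subseteq\Omega_0$ are disjoint and $|F|\le2n$, then $\Pr[Z_{\Omega\cup F}<Z_\Omega/2]\le n^{-2}$.
\end{lemma}
\begin{IEEEproof}
For $e\in\Omega_0$, let
\[
\omega=\E\big(|\E[X_e\mid Y_{\Omega_0\setminus\{e\}}]|-\xi\big)_+.
\]
By symmetry, $\omega$ does not depend on $e$. We first show that, for all $\Omega,F$ as in the statement and all $0<u\le1/2$,
\begin{equation}\label{eq:boot}
\Pr[Z_{\Omega\cup F}<uZ_\Omega]\le4ud\,\omega/\xi+n^{-3}.
\end{equation}
Order $F$, and let $\bar x_e$ be the posterior mean of $X_e$ given $Y_\Omega$ and the earlier entries of $F$. Then
\[
Z_{\Omega\cup F}/Z_\Omega=\prod_{e\in F}(1+\theta Y_e\bar x_e).
\]
Jensen's inequality gives $\Pr[|\bar x_e|>2\xi]\le\omega/\xi$. Let $e^*$ be the first observed entry with $|\bar x_e|>2\xi$. Whether $e$ is observed is independent of $\bar x_e$, so $e^*$ exists with probability at most $2d\omega/\xi$.

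Except with probability $n^{-3}$, the set $F$ has at most $\log^4n$ observations. In that case the factors before $e^*$ (or all factors, if there is no $e^*$) have product at least $(1-2\xi)^{\log^4n}\ge1/2$. Now condition on the data before $e^*$ and on $e^*$ being observed. The product of the remaining factors is the conditional likelihood ratio of the remaining data, so it is below $2u$ with probability at most $2u$. This proves \eqref{eq:boot}.

Next fix $e=(i,j)\in\Omega_0$. Apply Lemma \ref{lem:cav} with $I=I_0\cup\{i\}$ and $J=J_0\cup\{j\}$, taking for $F$ the other entries of $\Omega_0$ in row $i$ and column $j$. Then $\Omega\cup F=\Omega_0\setminus\{e\}$. Together with \eqref{eq:boot} for $u=\xi^2$, this gives
\[
\omega\le2n^{-3}+4\xi d\,\omega.
\]
Since $\xi d\to0$, we get $\omega\le3n^{-3}$. The lemma now follows from \eqref{eq:boot} with $u=1/2$.
\end{IEEEproof}

We can now finish the proof. For $j\notin J_0$, take $I=I_0$ and $J=J_0\cup\{j\}$. Let $\Omega_j=I^c\times J^c$ and $F_j=(I\times J^c)\cup(I^c\times J)$. If all of $I\times J$ is erased, then $\E[X_{1j}\mid Y]=\E[X_{1j}\mid Y_{\Omega_j\cup F_j}]$, and
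\[
\frac{Z_{\Omega_j\cup F_j}}{Z_{\Omega_j}}=\frac Z{Z_{\Omega_0}}\cdot\frac{Z_{\Omega_0}}{Z_{\Omega_j}}.
\]
The first factor does not depend on $j$. It is a conditional likelihood ratio, so it is below $2\xi^2$ with probability at most $2\xi^2$. By Lemma \ref{lem:low}, w.h.p.\ the second factor is at least $1/2$ for every $j$. Lemma \ref{lem:cav} and a union bound now show that w.h.p.
\[
|\E[X_{1j}\mid Y]|\le\xi\quad\text{for every }j\notin J_0\text{ such that }I_0\times(J_0\cup\{j\})\text{ is erased}.
\]
This estimate is uniform in $I_0$ and $J_0$. Choose $I_0\setminus\{1\}$ and $J_0$ uniformly at random, independently of the data and of $\hat\jmath$. Then w.h.p.\ $\hat\jmath\notin J_0$, and $I_0\times J_0$ is erased because $m^2q\to0$. W.h.p.\ every column has at most $\log^4n$ observations, and $(1,\hat\jmath)$ is erased by definition. So $I_0\times\{\hat\jmath\}$ is also erased w.h.p. Hence $|\E[X_{1\hat\jmath}\mid Y]|\le\xi\to0$ w.h.p., which proves part a).

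\section{Conclusion}\label{sec:con}
In the block constant model, the optimal BER drops at $\I=2n\log r$ from that of a blind guess to that of an oracle who knows the clusters. In particular, the failure of $\mathtt{PAF}$ beyond $\alpha=1/2$ is not an information-theoretic limit.

Three questions are not settled here. We do not treat $k=n^{o(1)}$ or $r=n^{o(1)}$. We do not describe the window $\I=(2+o(1))n\log r$. Finally, our recommender takes exponential time, and the results of \cite{EGV} for the Gaussian analogue suggest that efficient algorithms need more ratings.

\appendix
We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp} in the following form. If a matrix $H$ has at most $l$ rows and $l$ columns, and its entries are independent, centered, bounded by $1$, and of variance at most $v$, then
\begin{equation}\label{eq:bern}
\Pr[\|H\|\ge u]\le2l\exp\Big(-\frac{u^2/2}{lv+u/3}\Big).
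\end{equation}

\subsection{Proof of Lemma \ref{lem:info}}\label{app:info}
Let $f(\Omega)$ be the divergence of the noisy signs on $\Omega$ from uniform signs. Then $\mathcal D(q)=\E f(\Omega)$, where $\Omega$ contains each entry independently with probability $q$. By the chain rule, for $e\notin\Omega$,
\[
f(\Omega\cup\{e\})-f(\Omega)=\E\,\phi\big(\theta\,\E[X_e\mid\text{noisy signs on }\Omega]\big).
\]
By Jensen's inequality, this is nondecreasing in $\Omega$. Differentiating in $q$ gives \eqref{eq:der} and its monotonicity.

Now let $\pi$ be known. The increment above is $0$ if the block of $e$ has no other observation, and $\phi(\theta^2)$ if it has one. As the number of other observations grows, it increases to $\phi(\theta)\le1$. The probability of at least one other observation lies in $[\nu/3,\nu]$. Hence
\[
\tfrac13\phi(\theta^2)n^2\nu\le\I'(q)\le n^2\nu.
\]
The stated bounds follow from $\frac q2\I'(q/2)\le\I(q)\le q\I'(q)$. Finally, $\I'(q)\sim n^2\mu\phi(\theta^2)$ as $\mu\to0$, and $\I'(q)\sim n^2\phi(\theta)$ as $\mu\to\infty$. Integration gives the two asymptotic formulas.

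\subsection{Proof of Lemma \ref{lem:typ}}\label{app:typ}
We work under $P_\pi$ and drop the superscript $\pi$. By the Chernoff bound, (T1) fails with probability at most $2n\,2^{-n^ad}$.

The entries of $G(t)$ are i.i.d., symmetric and bounded by $1$. They vanish unless their block has an observation, so their variance is at most $\nu$. Put $u_0^2=n^ar\nu/2$. By \eqref{eq:bern} and \eqref{eq:sizes}, $\Pr[\|G(t)\|\ge u_0]\le2r\exp(-3n^a/16)$. Since $\|G(t)\|\le r$, Markov's inequality applied to $\int_0^1(\|G(t)\|^2-u_0^2)_+dt$ shows that (T2) fails with probability at most $2r^3\exp(-3n^a/16)$.

Let $\Phi_{uv}=\int_0^1\phi(\theta G_{uv}(t))dt$. These variables are i.i.d.\ in $[0,1]$, with variance at most $\nu$. Denote their mean by $\bar\Phi$. The chain rule gives
\[
\I=\kappa\sum_e\E\int_0^{\min\{t_e,1\}}\phi(\theta g_e(t))\,dt,
\qquad\text{so}\qquad
\I\le\kappa n^2\bar\Phi\le\I+2d^2.
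\]
In particular $\bar\Phi\ge c_0\nu$. The integral in (T4) is a sum of $r$ i.i.d.\ variables in $[0,4]$, each with mean $2\int_0^1\E G_{uv}^2\,dt\ge2\bar\Phi$. By the Chernoff bound, (T4) fails with probability at most $2r^2\exp(-r\nu/C)$.

For (T3), let $S,T$ be arbitrary sets, and let $S_u,T_v$ be their intersections with the clusters. By \eqref{eq:bern}, $\|\Phi-\bar\Phi\mathbf 1\mathbf 1^\top\|\le u_0$ except with probability $2r\exp(-3n^a/16)$. On this event, for all $S,T$,
\begin{equation}\label{eq:disc}
\kappa\sum_{u,v}|S_u||T_v|\Phi_{uv}\le\frac{|S||T|}{n^2}\I+2d^2+\kappa nku_0=\frac{|S||T|}{n^2}\I+o(n^{1-a}).
\end{equation}
Put $s=\eta/(3C_*)$ and $\psi(u)=\frac12[(1+u)^{1+s}+(1-u)^{1+s}]-1$. Both $\psi$ and $\phi$ vanish to second order at $0$, and $\psi''\le s(1+s)2^s\phi''$. Hence $\psi\le s(1+3s)\phi$.

Let $\Pi$ be the product in (T3). Apply \eqref{eq:mart} with $f_e=(1+\theta yg_e)^{1+s}$ on $S\times T$ and $f_e=1+\theta yg_e$ elsewhere. This gives
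\[
\E_{P_\pi}\Big[\Pi^s\exp\Big(-s(1+3s)\kappa\sum_{u,v}|S_u||T_v|\Phi_{uv}\Big)\Big]\le1.
\]
Note that $3s|S||T|\I/n^2\le\frac\eta2(|S|+|T|)\log r$. So by Markov's inequality, the probability that \eqref{eq:disc} holds while (T3) fails for $S,T$ is at most
\[
\exp(-sn^{1-a}/2)\,r^{-s\eta(|S|+|T|)/2}.
\]
The sum over $S,T$ is at most $\exp(-sn^{1-a}/2+2nr^{-s\eta/2})$. Since $bs\eta/2>a$, this is at most $\exp(-sn^{1-a}/4)$. Adding up the failure probabilities proves the first claim.

Finally, $\log L_\pi$ is a sum of $r^2$ independent block terms, with total mean $\I$. If a block has $t$ observations, its term is $0$ for $t\le1$ and is always at most $t\log2$. Given $t$, the term is below $-u$ with probability at most $\eu^{-u}$. Its second moment is therefore at most $C\,\E[t(t-1)]\le C\mu^2$. So $\log L_\pi$ has variance at most $C(kd)^2=o((n\log r)^2)$, and Chebyshev's inequality gives the second claim.

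\subsection{Proof of Lemma \ref{lem:kl}}\label{app:kl}
Put $w=q\theta^2$ and $\tilde w=\operatorname{artanh}w$. For $z=\pm1$ we have $1+wz=\sqrt{1-w^2}\,\eu^{\tilde wz}$. Viewing $\chi,\chi'$ as independent random vectors,
\[
\E_Q[L_\pi L_{\pi'}]=\E_{\chi,\chi'}\prod_e(1+wX_eX'_e)=(1-w^2)^{n^2/2}\,\E\exp\big(\tilde w\,\chi^\top(M\otimes N)\chi'\big).
\]
As $\cosh x\le\eu^{x^2/2}$, the last expectation can only increase when $\chi$ and then $\chi'$ are replaced by standard Gaussian vectors. It then equals $\prod_i(1-\tilde w^2\lambda_i^2)^{-1/2}$, where the $\lambda_i\le k^2$ are the singular values of $M\otimes N$. Write $\|M\|_F^2=n+U$ and $\|N\|_F^2=n+V$. Since $\mu\to0$ and $q\mu n=d\mu\asymp\log n$,
\begin{equation}\label{eq:chaos}
\log\E_Q[L_\pi L_{\pi'}]\le\frac{w^2}2\big[(1+C\mu^2)(n+U)(n+V)-n^2\big]\le C\log^2n+q^2(nU+nV+UV).
\end{equation}

We claim that, for independent uniform clusterings,
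\begin{equation}\label{eq:mgf}
\E\exp(sU)\le\exp(30sk^2)\qquad\text{whenever }0\le2sk\le1,
\end{equation}
and likewise for $V$. Fix $\sigma$, and let $U_i\le k$ count the rows $i'<i$ in the cell of $i$. Then $U=2\sum_iU_i$, so $\exp(sU)\le\prod_i(1+4sU_i)$. Write $U_i$ as a sum of indicators and expand the product. Each term corresponds to a forest in which every row $i$ chooses at most one earlier row of its $\sigma$-cluster. A forest with $t$ edges touches $v\le2t$ rows and has $v-t$ nontrivial components. By \eqref{eq:presc}, $\sigma'$ is constant on these components with probability at most $r^{v-t}(\eu/r)^v\le(\eu^2/r)^t$. So $\E\exp(sU)\le(1+4\eu^2sk/r)^n$, which proves \eqref{eq:mgf}.

On separated pairs $V\le2n^{1-a/2}k$, so $q^2(n+V)k\to0$. Keep only this restriction on $V$, and apply \eqref{eq:mgf} to $U$ with $s=q^2(n+V)$. Then apply it to $V$ with $s=q^2(n+30k^2)$. This gives
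\[
\E\big[\exp(q^2(nU+nV+UV));\ \text{separated}\big]\le\exp(60d\mu+900\mu^2).
\]
Let $\tilde Z=\E_\pi[L_\pi\mathbf 1_{\T_\pi}]$. Combining the last bound with \eqref{eq:chaos} and \eqref{eq:nonsep}, we obtain
\[
\E_Q\tilde Z^2=\E W(\pi,\pi')\le\exp(C\log^2n).
\]
Under the true law, $\E[1-\tilde Z/Z]\le\exp(-n^{a/2})$ by Lemma \ref{lem:typ}. So $Z\le2\tilde Z$ except with probability $2\exp(-n^{a/2})$. Also
\[
\Pr[Z>u,\ Z\le2\tilde Z]\le4\,\E_Q\tilde Z^2/u.
\]
Hence $\log Z\le C\log^2n$ except with probability $n^{-3}$. Since $\log Z\le n^2$ always, the lemma follows.

\subsection{Proof of Lemma \ref{lem:rows}}\label{app:rows}
Draw $(\pi',\chi')$ from the posterior. The joint law has density $L(X)L(X')/Z$ with respect to two independent copies of the prior and $Q$. We discard the following events:
\begin{itemize}
\item $Z<\exp(-n^{1-a})$;
\item $\pi$ and $\pi'$ are not separated;
\item one of $\chi,\chi'$ has squared spectral norm above $n^{a/8}r$, or has a row or column sum above $r^{3/4}$ in absolute value.
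\end{itemize}
By Lemma \ref{lem:sep}, \eqref{eq:bern} and the Chernoff bound, these events have total probability at most $\frac12\exp(-n^{a/10})$. Outside them, \eqref{eq:trace} and \eqref{eq:sep} give
\[
\E_Q[L(X)L(X')]\le\exp\Big(q\theta^2\sum_eX_eX'_e\Big)\le\exp(2dn^{1-3a/8})\le\exp(n^{1-a/3}).
\]
So on the remaining event, probabilities concerning $(X,X')$ are at most $\exp(2n^{1-a/3})$ times their values under the independent priors.

Under the independent priors, fix $\chi,\chi'$ with the stated bounds, and fix $\sigma,\sigma',\tau$. Then row $i$ of $X'$ is a uniformly random rearrangement of a fixed sign vector. The sum $\sum_jX_{ij}X'_{ij}$ has mean
\[
\frac1n\Big(\sum_jX_{ij}\Big)\Big(\sum_jX'_{ij}\Big)\le\frac n{\sqrt r}.
\]
Up to an additive constant, it is twice a sum of at most $n$ signs drawn without replacement. By Hoeffding's inequality \cite[Theorems 2 and 4]{Hoe}, it exceeds its mean by $u$ with probability at most $\exp(-u^2/(8n))$. For $u=n^{1-a/8}/2$ this is $\exp(-n^{1-a/4}/32)$, which outweighs the factor $\exp(2n^{1-a/3})$. A union bound over rows and columns completes the proof.

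\subsection{Proof of Lemma \ref{lem:cav}}\label{app:cav}
Let $\langle\cdot\rangle$ denote the posterior average given $Y_\Omega$, and put
\[
D=\Big\langle\prod_{f\in F}(1+\theta Y_fX_f)\Big\rangle=\frac{Z_{\Omega\cup F}}{Z_\Omega},
\qquad
H=\Big\langle X_e\prod_{f\in F}(1+\theta Y_fX_f)\Big\rangle.
\]
Then $\E[X_e\mid Y_{\Omega\cup F}]=H/D$. Let $\tilde\E$ refer to the law under which $Y_\Omega$ has its true distribution and $Y_F$ is independent with law $Q$. The true law has density $D$ with respect to this one. So for even $\ell$, the probability in the lemma is at most $\xi^{-3\ell}\,\tilde\E H^\ell$. We show that, for each fixed even $\ell$,
\begin{equation}\label{eq:mom}
\tilde\E H^\ell\le Cm^{-\ell/4}.
\end{equation}
The probability is then at most $Cm^{-\ell/10}$, and any even $\ell>600/a$ proves the lemma.

Let $X^1,\dots,X^\ell$ be independent posterior samples given $Y_\Omega$. Averaging over $Y_F$ gives
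\[
\tilde\E H^\ell=\E\Big[w_1w_2\prod_{s=1}^\ell X^s_e\Big],
\qquad
w_h=\prod_{f\in F_h}\Big(1+q\sum_{\mathcal S}\theta^{|\mathcal S|}\prod_{s\in\mathcal S}X^s_f\Big).
\]
Here $F_1=F\cap(I\times J^c)$, $F_2=F\cap(I^c\times J)$, and $\mathcal S$ runs over the nonempty subsets of $[\ell]$ of even size. Each factor of $w_h$ is nonnegative, since it equals $\E_Q\prod_s(1+\theta Y_fX_f^s)$.

\emph{Permuting rows and columns.} The posterior given $Y_\Omega$ is invariant under permuting the rows in $I$ and the columns in $J$. Apply independent uniform permutations of both kinds to each sample. Then $w_1$ depends only on the row permutations, and $w_2$ only on the column permutations.

Let $(i_s,j_s)$ be the entry of sample $s$ that is moved to position $e$. Average $w_1$ given $(i_s)_s$, and average $w_2$ given $(j_s)_s$. What remains is a bilinear form in these two averages, with matrix $\bigotimes_sX^s_{I\times J}$. Put $\gamma=\|X_{I\times J}\|/\sqrt{|I||J|}\le1$. Bounding the form by its spectral norm, and then using the inequalities of Jensen and H\"older, we get
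\begin{equation}\label{eq:holder}
\tilde\E H^\ell\le(\E\gamma^{2\ell})^{1/2}(\E w_1^4)^{1/4}(\E w_2^4)^{1/4}.
\end{equation}

\emph{The spectral norm.} By \eqref{eq:presc}, some cluster contains more than $m^{1/8}$ elements of $I$ or of $J$ with probability at most $2r(\eu(m+1)/r)^{m^{1/8}}$. By \eqref{eq:bern}, the submatrix of $\chi$ on the clusters meeting $I$ and $J$ has norm above $m^{5/8}$ with probability at most $\exp(-m^{1/4}/C)$. Both probabilities are smaller than every power of $1/n$. Outside these events, $\|X_{I\times J}\|\le m^{1/8}m^{5/8}$. Hence $\E\gamma^{2\ell}\le2m^{-\ell/2}$.

\emph{The weights.} Use $1+x\le\eu^x$ and H\"older's inequality over the sets $\mathcal S$. This bounds $\E w_1^4$ by the largest of the quantities
\[
\E\exp\Big(\lambda_{\mathcal S}\sum_{f\in F_1}\prod_{s\in\mathcal S}X^s_f\Big),
\qquad\text{where }0\le\lambda_{\mathcal S}\le2^{\ell+1}q.
\]
Expand the exponential in a power series. Since $|\mathcal S|\ge2$ is even, each resulting moment satisfies
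\[
0\le\E\langle X_{f_1}\cdots X_{f_t}\rangle^{|\mathcal S|}\le\E\langle X_{f_1}\cdots X_{f_t}\rangle^2\le\E\big(\E[X_{f_1}\cdots X_{f_t}\mid Y]\big)^2.
\]
The last expression is $\E\prod_{h\le t}X_{f_h}X'_{f_h}$, with $X'$ as in Lemma \ref{lem:rows}. It is nonnegative for all entries $f_1,\dots,f_t$, so we may also enlarge $F_1$ to $I\times[n]$. Therefore
\[
\E w_1^4\le\E\exp\Big(2^{\ell+1}q\sum_{i\in I}\sum_jX_{ij}X'_{ij}\Big)
\le\exp\big(2^{\ell+2}md\,n^{-a/8}\big)+\exp\big(2^{\ell+2}md-n^{a/10}\big)\le3,
\]
by Lemma \ref{lem:rows} and $md\le n^{a/20+o(1)}$. The same bound holds for $w_2$. Substituting in \eqref{eq:holder} proves \eqref{eq:mom}.

\end{document}
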